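\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{The nonexistence of a distance-regular graph
with intersection array $\{32,27,10,1;1,2,27,32\}$ and
related results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ be the unique strongly regular graph with parameters
$(105,32,4,12)$. Soicher determined by computer the distance-regular
antipodal $r$-covers of $\Delta$ for $r=2,3,4$, and left the case $r=6$ open.
We prove that no distance-regular graph has intersection array
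$\{32,27,10,1;1,2,27,32\}$, so that Soicher's triple cover is the only
distance-regular antipodal cover of $\Delta$. Our proof deals with all $r$
together and uses no computer. More generally, $\Delta$ is the case $q=4$ of a
graph $\Delta_q$ on the flags of $PG(2,q)$, and for every prime power $q$ we
classify the covers of $\Delta_q$ in which triangles lift and which have just
two new eigenvalues. For $q>2$, such an $r$-cover exists precisely when $r$
divides $q-1$ and the congruence $k^2+k+1\equiv0\pmod r$ has a solution.

\bigskip
[Keywords:
distance-regular graph;
strongly regular graph;
antipodal cover;
two-eigenvalue cover;
projective plane]
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a connected graph of diameter $d$. Suppose there are numbers
$b_i,c_i$ such that, for any two vertices $v,w$ at distance $i$, the vertex $w$
has $b_i$ neighbours at distance $i+1$ from $v$ and $c_i$ neighbours at distance
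$i-1$ from $v$. Then $\Gamma$ is called \textit{distance-regular}, and
\[ \{b_0,\ldots,b_{d-1};c_1,\ldots,c_d\} \]
is its \textit{intersection array}. A basic problem, surveyed in
\cite{BCN89,vDKT16}, is to decide which arrays occur, and for which graphs.

We are concerned with the Goethals-Seidel graph $\Delta$ \cite{GS70}, which
Coolsaet \cite{Co06} proved to be the only strongly regular graph with
parameters $(105,32,4,12)$. A distance-regular antipodal $r$-cover of $\Delta$
of diameter $4$ has intersection array
\begin{equation}
\{32,27,12(r-1)/r,1;1,12/r,27,32\},\label{array}
\end{equation}
and the feasible values of $r$ are $2,3,4$ and $6$. Soicher \cite{So93}
constructed an example $\hat\Delta$ with $r=3$. In \cite{So17}, by machine
computations with the fundamental group of $\Delta$, he proved that $\hat\Delta$
is unique, and that there is no example with $r=4$ or with $r=2$ (the latter had
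also been shown by Linton). For $r=6$ he excluded the covers coming from
imprimitive permutation representations of the fundamental group. To our
knowledge, the primitive case has remained open.

Our first purpose is to finish this classification. We prove that there is no
distance-regular graph with intersection array
\[ \{32,27,10,1;1,2,27,32\}, \]
and that $\hat\Delta$ is the only distance-regular antipodal cover of $\Delta$
(Theorem~\ref{TH:drg}). The cases $r=2,3,4$ are obtained along the way,
independently of the computations in \cite{So17}.

These results are the case $q=4$ of a theorem about a graph $\Delta_q$ on the
flags of $PG(2,q)$. The distance-regular antipodal covers of $\Delta=\Delta_4$
turn out to be its two-eigenvalue covers, in the sense of Godsil, Levit and
Silina \cite{GLS21}, in which triangles lift. We classify such covers of
$\Delta_q$ for every $q$. When $q>2$, there are $r$-covers of this kind only
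for $r$ dividing $q-1$, and their isomorphism classes correspond to the sets
$\{k,k^2\}$ of roots of $k^2+k+1$ modulo $r$ (Theorem~\ref{TH:main}). When
$q=2$, there is a single double cover (Theorem~\ref{TH:two}).

The edges of $\Delta_q$ are partitioned into subgraphs $K_{q,q}$, and we study
how these lift. A matrix identity shows that they lift either to copies of
themselves or to connected double covers. For $q>2$ a parity argument excludes
the second possibility, and the first is handled by Steinberg's presentation of
$SL_3(q)$. The matrix description of covers goes back to Godsil and Hensel
\cite{GH92}. Testing a positive semidefinite matrix on a vertex neighbourhood
(see \cite[Section~4.4]{BCN89}), averaging over a group of odd order, and using
a group presentation to control covers are all standard devices.

Graphs are finite and simple, and our terminology for them is that of
\cite{BCN89}. The letter $q$ always denotes a prime power, and $\Z_r$ denotes
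the integers modulo $r$.

\section{The graphs $\Delta_q$ and their covers}

A \textit{flag} of $PG(2,q)$ is a pair $(p,L)$ consisting of a point $p$ on a
line $L$. We draw an \textit{arc}
\[ (p,L)\to(a,N)\quad\mbox{if}\quad a\in L,\ a\ne p,\ N\ne L, \]
and let $\Delta_q$ be the underlying undirected graph. A polarity of the plane
induces an automorphism of $\Delta_q$ reversing every arc, so each statement
below has a dual. Write $X^+(x)$ and $X^-(x)$ for the sets of out-neighbours and
in-neighbours of $x$. Flags $(p,L)$ and $(p',L')$ are \textit{opposite} if
$p\notin L'$ and $p'\notin L$. Distinct flags are non-adjacent precisely when
they share their point, share their line, or are opposite.

\begin{lem}\label{LE:geom}
\begin{enumerate}
\item[(a)] The sets $X^+(x)$ and $X^-(x)$ are disjoint cocliques of size $q^2$.
All arcs between them go from $X^+(x)$ to $X^-(x)$, and these arcs form a
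connected graph of valency $q$. Two members of $X^-(x)$ have one common neighbour
in $X^+(x)$ if their lines differ, and none otherwise.
\item[(b)] Two flags sharing their line have $q(q-1)$ common neighbours, all of
them out-neighbours of both. Dually, two flags sharing their point have $q(q-1)$
common neighbours, all of them in-neighbours of both.
\item[(c)] Opposite flags $x,y$ are joined by $q-1$ paths of each of the kinds
$x\to z\to y$, \ $x\leftarrow z\leftarrow y$, \ $x\to z\leftarrow y$, \
$x\leftarrow z\to y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x=(p,L)$. The members $(a,N)$ of $X^+(x)$ correspond to the lines $N$ not
through $p$, and the members $(b,M)$ of $X^-(x)$ to the points $b$ off $L$, with
$M=pb$. The only arcs among these flags are the arcs $(a,N)\to(b,M)$ with
$b\in N$. This gives (a). The common neighbours of $x$ and $(p',L)$ are the
flags $(a,N)$ with $a\in L\setminus\{p,p'\}$ and $N\ne L$, giving (b). If
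$y=(p',L')$ is opposite to $x$, then $x\to z\to y$ holds for $z=(a,ap')$ with
$a\in L\setminus\{p,L\cap L'\}$, and $x\leftarrow z\to y$ holds for $z=(b,pp')$
with $b\ne p,p'$. The other two counts in (c) follow by duality.
\end{proof}

Thus every edge lies in $q$ triangles, and these are directed cycles. We also
recover the known fact that $\Delta_4$ is strongly regular with parameters
$(105,32,4,12)$ (see \cite[Chapter~10]{BVM22}), so that $\Delta_4\cong\Delta$.

For a flag $f$, let $\cL(f)$ be the set of the $q$ other flags with the same
line, and $\cP(f)$ the set of the $q$ other flags with the same point. There is
an arc from each member of $\cL(f)$ to each member of $\cP(f)$. We call this
complete bipartite subgraph $K(f)$. The arc $(p,L)\to(a,N)$ lies in $K(f)$ for
just one flag $f$, namely $(a,L)$.

We use the notion of cover from \cite{So17}. An $r$-\textit{cover} of $\Delta_q$,
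where $r>1$, is a graph $\Gamma$ partitioned into cocliques $F_x$ of size $r$,
the \textit{fibres}, indexed by the flags $x$. The edges between $F_x$ and $F_y$
form a perfect matching if $x$ and $y$ are adjacent, there are no such edges
otherwise, and over each triangle of $\Delta_q$ lie $r$ disjoint triangles.
(The last condition is not imposed in \cite{GLS21}.) An \textit{isomorphism} of
covers is a graph isomorphism taking fibres to fibres. We direct the edges of
$\Gamma$ by lifting the arcs of $\Delta_q$.

For adjacent $x,y$, let $\rho(x,y)$ be the permutation matrix of the matching,
with rows indexed by $F_x$ and columns by $F_y$. Then $\rho(y,x)=\rho(x,y)^T$,
and $\rho(x,y)\rho(y,z)=\rho(x,z)$ for each triangle $\{x,y,z\}$. Let $W_x$ be
the space of real functions on $F_x$ with sum zero, and put $W=\bigoplus W_x$.
We regard $\rho(x,y)$ as an isometry from $W_y$ to $W_x$. Note that a sum of $n$
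permutation matrices vanishes on $W_y$ if and only if all its entries equal
$n/r$.

For an operator $A$ on $W$, we write $A(x,y):W_y\to W_x$ for its blocks, and
$A[X,Y]$ for the part with rows over $X$ and columns over $Y$. Define $B$ by
$B(x,y)=\rho(x,y)$ if $x\to y$, and $B(x,y)=0$ otherwise. Then $S=B+B^T$ is the
restriction to $W$ of the adjacency matrix of $\Gamma$. Its eigenvalues are the
\textit{new eigenvalues} of $\Gamma$, and $\Gamma$ is a \textit{two-eigenvalue
cover} if there are exactly two distinct ones.

\begin{lem}\label{LE:2ev}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ is a two-eigenvalue cover.
\item[(ii)] $S^2=qS+2q^2I$.
\item[(iii)] For all distinct non-adjacent flags $x,y$, the number of common
neighbours of $v\in F_x$ and $w\in F_y$ does not depend on $v$ and $w$.
\end{enumerate}
\end{lem}

\begin{proof}
In every cover, $S^2(x,x)=2q^2I$, and $S^2(x,y)=q\rho(x,y)$ for adjacent $x,y$.
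Hence $S$ is not scalar, and (ii) is the only quadratic equation it can satisfy.
This equation holds if and only if $S^2(x,y)=0$ for all distinct non-adjacent
$x,y$, which is (iii).
\end{proof}

By (iii), a two-eigenvalue cover is connected.

\section{Imprimitivity of two-eigenvalue covers}

In this section, $\Gamma$ is a two-eigenvalue $r$-cover of $\Delta_q$.

\begin{lem}\label{LE:normal}
\begin{enumerate}
\item[(a)] $BB^T=B^TB$.
\item[(b)] If $x,y$ are opposite, then $B^2(x,y)+(B^TB)(x,y)=0$. In particular,
$r$ divides $2(q-1)$.
\item[(c)] $(BB^T)[X,X]=q^2I$ if $X$ is a set of flags with the same line, and
$(B^TB)[X,X]=q^2I$ if $X$ is a set of flags with the same point.
\end{enumerate}
\end{lem}

\begin{proof}
The eigenvalues of $S$ are $2q$ and $-q$, so $S+qI$ is positive semidefinite.
Let $\xi\in W_x$ and $\eta=(B^T-B)\xi$. The component of $\eta$ in $W_z$ is
$\rho(z,x)\xi$ for $z\in X^+(x)$, is $-\rho(z,x)\xi$ for $z\in X^-(x)$, and is
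zero otherwise. By Lemma~\ref{LE:geom}(a) and the lifting of triangles,
\[ \langle\eta,\eta\rangle=2q^2|\xi|^2,\qquad
\langle\eta,S\eta\rangle=-2q^3|\xi|^2. \]
Hence $(S+qI)\eta=0$. It follows that
\[ (S+qI)B=(S+qI)B^T=\tfrac12(S+qI)S=q(S+qI). \]
Expanding the equation for $B$, and the transpose of that for $B^T$, we get
\[ B^2+B^TB=qB^T+q^2I=B^2+BB^T. \]
This proves (a) and the equation in (b), whose left side is a sum of $2(q-1)$
permutation matrices. Part (c) follows from Lemmas~\ref{LE:geom}(b)
and~\ref{LE:2ev}.
\end{proof}

For a flag $f$, put $H_f=B[\cL(f),\cP(f)]$ and $\sigma_f=H_f^TH_f$. The
following identity is the key to the classification.

\begin{lem}\label{LE:key}
For every flag $x$, the operator $(\sigma_x-qI)(\sigma_x-q^2I)$ is positive
semidefinite. For $y\in\cP(x)$, its $(y,y)$ block is
\[ \sum_{f\in\cP(x)\setminus\{y\}}\sigma_f(y,x)\sigma_f(x,y). \]
\end{lem}

\begin{proof}
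Omit $x$ from the notation $\cL,\cP,X^\pm,H,\sigma$, and put
\[ C=B[\cL,X^+],\quad D=B[X^-,\cP],\quad E=B[X^-,\{x\}],\quad R=B[X^+,X^-]. \]
The out-neighbours of members of $\cL$ lie in $\cP\cup X^+$, and the
in-neighbours of members of $\cP$ lie in $\cL\cup X^-$. So
Lemma~\ref{LE:normal}(c) gives
\[ HH^T+CC^T=q^2I,\qquad \sigma+D^TD=q^2I,\qquad E^TD=0. \]
Each $z\in X^+$ is opposite to each $y\in\cP$. The paths $z\to w\to y$ have
$w\in X^-$, and the paths $z\leftarrow w\to y$ have $w\in\cL$. Thus
Lemma~\ref{LE:normal}(b) gives $RD=-C^TH$, and so
\begin{equation}
D^TR^TRD=H^T(q^2I-HH^T)H=q^2\sigma-\sigma^2.\label{first}
\end{equation}

Now $X^-$ is the disjoint union of the sets $\cL(f)$ for $f\in\cP$. Let $E_f$ be
obtained from $E$ by replacing the rows not over $\cL(f)$ by zero. By
Lemma~\ref{LE:geom}(a) and the lifting of triangles, the $(w,w')$ block of $R^TR$
is $qI$ if $w=w'$, is $\rho(w,x)\rho(x,w')$ if $w$ and $w'$ have different
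lines, and is zero otherwise. That is,
\[ R^TR=qI+EE^T-\sum_{f\in\cP}E_fE_f^T. \]
Substituting this in (\ref{first}), we obtain
\[ \sum_{f\in\cP}(E_f^TD)^T(E_f^TD)=q(q^2I-\sigma)-q^2\sigma+\sigma^2
=(\sigma-qI)(\sigma-q^2I). \]
Finally, the $(x,y)$ block of $E_f^TD$ is $\sigma_f(x,y)$ if $y\ne f$, and is
zero if $y=f$.
\end{proof}

\begin{lem}\label{LE:comp}
Let $\Lambda$ be a connected component of the preimage of $K(f)$ in $\Gamma$,
meeting each fibre over $K(f)$ in $m$ vertices. Then two vertices on the same
side of $\Lambda$, but in different fibres, have exactly $q/m$ common neighbours
in $\Lambda$.
\end{lem}

\begin{proof}
By duality we need only consider the side over $\cP(f)$. Let $A$ be the
$mq\times mq$ matrix counting the common neighbours in $\Lambda$ of two vertices
on this side. Its trace is $mq^2$. Since $\Lambda$ is connected of valency $q$,
the largest eigenvalue of $A$ is $q^2$, and this eigenvalue is simple. On the
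functions constant on fibres, $A$ has eigenvalues $q^2$ and $0$. On the
complementary space of functions with sum zero on each fibre, which has
dimension $(m-1)q$, the matrix $A$ agrees with $\sigma_f$. Its eigenvalues on
this space are less than $q^2$, and hence at most $q$ by Lemma~\ref{LE:key}. As
they sum to $(m-1)q^2$, they all equal $q$. So each off-diagonal $m\times m$
block of $A$, being a sum of $q$ permutation matrices which kills the functions
of sum zero, has all entries $q/m$.
\end{proof}

For each vertex $y$ of $K(f)$, the components of the preimage of $K(f)$ induce a
partition $\pi_{f,y}$ of $F_y$. We now show that these partitions form a system
of imprimitivity.

\begin{theorem}\label{TH:imp}
The partition $\pi_{f,y}$ depends only on $y$, and the matchings between fibres
take parts to parts. All parts have the same size $m$, and either $m=1$, or
$m=2$ and $q$ is even.
\end{theorem}

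\begin{proof}
Let $P_{f,y}$ be the operator on $W_y$ which averages over each part of
$\pi_{f,y}$. It determines $\pi_{f,y}$. For distinct $y,y'\in\cP(f)$ we have
$\sigma_f(y,y)=qI$, and $\sigma_f(y,y')\sigma_f(y',y)=q^2P_{f,y}$ by
Lemma~\ref{LE:comp}. Therefore
\begin{equation}
\sigma_f^2(y,y)=q^2I+q^2(q-1)P_{f,y}.\label{square}
\end{equation}
For $x\in\cP(y)$, the block formula of Lemma~\ref{LE:key} now reads
\[ q^2(q-1)P_{x,y}=q^2\sum_{f\in\cP(y)\setminus\{x\}}P_{f,y}. \]
So $qP_{x,y}=\sum_{f\in\cP(y)}P_{f,y}$, and $P_{x,y}$ takes the same value
$P_y^-$ for all $x\in\cP(y)$. Dually, it takes the same value $P_y^+$ for all
$x\in\cL(y)$.

To compare these values, we calculate $(B^TB)^2(y,y)$. Let $y=(p,L)$, and take
$f=(p,M)\in\cP(y)$. Let $Q$ consist of the rows of $B$ over the flags with line
$M$, and put $Y=Q^TQ$. As $QQ^T=q^2I$, we have $Y^2=q^2Y$, and so
\[ \sum_xY(y,x)Y(x,y)=q^2Y(y,y)=q^3I. \]
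If $x\in\cP(f)$, then $Y(y,x)=\sigma_f(y,x)$. If the point of $x$ is on
$M\setminus\{p\}$, then every common in-neighbour of $x$ and $y$ has line $M$,
so $Y(y,x)=(B^TB)(y,x)$. For all other $x$ we have $Y(y,x)=0$. By
(\ref{square}), the flags $x$ with point on $M\setminus\{p\}$ thus contribute
$q^2(q-1)(I-P_y^-)$ to $(B^TB)^2(y,y)$.

The $q$ choices of $M$ account for all flags with point off $L$. A flag with
point on $L\setminus\{p\}$ has no common in-neighbour with $y$, and the flags
with point $p$ contribute $q^4I$, by Lemma~\ref{LE:normal}(c). Hence
\[ (B^TB)^2(y,y)=q^4I+q^3(q-1)(I-P_y^-). \]
The dual formula holds for $BB^T$ and $P_y^+$, so $P_y^+=P_y^-$ by
Lemma~\ref{LE:normal}(a).

Every arc lies in some $K(f)$, so the matchings take parts to parts. Since
$\Gamma$ is connected, the parts have a common size $m$. Now $m$ divides $q$ by
Lemma~\ref{LE:comp}, and $m$ divides $r$, which divides $2(q-1)$. So $m$ divides
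$\gcd(q,2)$.
\end{proof}

We call an arbitrary cover of $\Delta_q$ \textit{flat} if the preimage of every
$K(f)$ is a disjoint union of copies of $K(f)$. For a two-eigenvalue cover, this
is the case $m=1$.

\section{A parity obstruction}

\begin{theorem}\label{TH:parity}
If $q>2$, then every two-eigenvalue cover of $\Delta_q$ is flat.
\end{theorem}

\begin{proof}
Suppose that $m=2$. Then $4$ divides $q$, and $r=2s$, where $s$ divides $q-1$
and so is odd. Consider the functions on $F_x$ with sum zero on each part. They
have a basis with one member for each part, taking the values $1,-1$ on that
part and $0$ elsewhere. In these bases, $\rho(x,y)$ acts as a signed permutation
matrix of order $s$. Let $\eps(x,y)\in\F_2$ be the parity of the number of its
entries equal to $-1$. This parity is additive on products and is unchanged by
transposition, so $\eps$ is a function on the edges of $\Delta_q$.

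If $n$ signed permutation matrices of order $s$ sum to zero, then $ns/2$ of
their entries are $-1$. Hence the lifting of triangles,
Lemma~\ref{LE:normal}(b) and Lemma~\ref{LE:comp} give, respectively:
\begin{itemize}
\item[(A)] $\eps$ sums to $0$ on each triangle;
\item[(B)] for opposite $x,y$, the sum of $\eps$ over all the paths
$x\to z\to y$ and $x\leftarrow z\to y$ is $(q-1)s=1$;
\item[(C)] for distinct $x,x'\in\cL(f)$, the sum of $\eps$ over all the paths
$x\to z\leftarrow x'$ with $z\in\cP(f)$ is $qs/2=0$.
\end{itemize}
We show that no function has these three properties.

Let $e_1,e_2,e_3$ be the standard basis of $\F_q^3$, and let $c$ be the matrix
with $ce_i=e_{i+1}$ (indices modulo $3$). The group $J$ generated by $c$ and the
invertible diagonal matrices has odd order $3(q-1)^3$. The sum of the images of
$\eps$ under the elements of $J$ still satisfies (A), (B) and (C), so we may
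assume that $\eps$ is $J$-invariant.

For non-collinear points $a,b,d$, let $[a,b,d]$ be the value of $\eps$ on the
arc $(a,ab)\to(b,bd)$. It depends on $d$ only through the line $bd$. Property
(A) says that
\begin{equation}
[a,b,d]+[b,d,a]+[d,a,b]=0.\label{tri}
\end{equation}
If some element of $J$ permutes $a,b,d$ cyclically, then the three terms are
equal, and so are all zero. This applies to $e_1,e_2,e_3$, in any order. It also
applies to any non-collinear triple
\[ (0,1,t_1),\quad (t_2,0,1),\quad (1,t_3,0)\qquad (t_1t_2t_3\ne0), \]
in any order. Indeed, $c$ permutes the $t_i$ cyclically, and the diagonal
matrices are transitive on such triples with a given product $t_1t_2t_3$.

Put $a_1=(0,1,1)$, $a_2=(1,0,1)$ and $a_3=(1,1,0)$. These points are collinear,
since $q$ is even, and $ca_i=a_{i+1}$. Choose $t\in\F_q\setminus\{0,1\}$ and put
$b=(1,t,0)$. We claim that
\begin{align}
[e_1,a_3,e_3]+[a_3,e_3,e_2]+[a_2,e_1,e_2]+[a_2,e_3,e_2]&=1,\label{p1}\\
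[e_1,a_3,e_3]+[e_2,a_3,e_3]+[e_1,a_3,a_2]+[e_2,a_3,a_1]&=0,\label{p2}\\
[e_2,a_3,e_3]+[a_3,e_3,e_2]&=0,\label{p3}\\
[e_1,a_3,a_2]+[a_3,a_2,e_1]+[a_2,e_1,e_2]&=0,\label{p4}\\
[e_2,a_3,a_1]+[a_3,a_1,e_2]+[a_2,e_3,e_2]&=0,\label{p5}\\
[b,a_3,a_2]+[a_3,a_1,e_2]&=0,\label{p6}\\
[b,a_3,a_1]+[a_3,a_2,e_1]&=0.\label{p7}
\end{align}
Equation (\ref{p1}) is (B) for $x=(e_1,e_1e_2)$ and $y=(e_3,e_3e_2)$, because
the diagonal matrices permute the $q-1$ paths of each kind transitively, and
$q-1$ is odd. Equation (\ref{p2}) is (C) for the flags $x,x',f$ on the line
$e_1e_2$ with points $e_1,e_2,a_3$. Here the matrices $\diag(1,1,*)$ permute
transitively the $q-1$ lines through $a_3$ other than $e_1e_2$ and $a_3e_3$.

The other five equations are (\ref{tri}) for the triples
\[ (e_2,a_3,e_3),\quad (e_1,a_3,a_2),\quad (e_2,a_3,a_1),\quad
(b,a_3,a_2),\quad (b,a_3,a_1), \]
simplified by means of
\begin{align*}
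[e_3,e_2,a_3]&=[e_3,e_2,e_1]=0, & [a_2,e_1,a_3]&=[a_2,e_1,e_2],\\
[a_1,e_2,a_3]&=[a_1,e_2,e_1]=[a_2,e_3,e_2],\\
[a_2,b,a_3]&=[a_2,a_3,e_1]=[a_3,a_1,e_2], & [a_3,a_2,b]&=[a_3,a_2,(0,t,1)]=0,\\
[a_1,b,a_3]&=[a_1,a_3,e_2]=[a_3,a_2,e_1], & [a_3,a_1,b]&=[a_3,a_1,(1,0,t)]=0.
\end{align*}
In the last two rows, $b$ is moved to $a_3$ by $\diag(1,t^{-1},1)$ and by
$\diag(t,1,1)$ respectively, and then a power of $c$ is applied.

Since $[b,a_3,a_2]=[b,a_3,a_1]$, each term occurs twice on the left of
(\ref{p1})--(\ref{p7}). Adding these equations gives $0=1$.
\end{proof}

\section{Flat covers and the group $SL_3(q)$}

Let $G=SL_3(q)$, with diagonal subgroup $T$ and upper unitriangular subgroup
$U$. As before, $c\in G$ is given by $ce_i=e_{i+1}$, and we put $t^c=c^{-1}tc$.
For $i\ne j$, let $u_{ij}(\lambda)$ be the identity matrix with $\lambda$ added
in position $(i,j)$. These matrices form the \textit{root group} $U_{ij}$. For
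$h\in\Z_3$, put $U^{(h)}=c^hUc^{-h}$, so that
\[ U^{(0)}=U_{12}U_{23}U_{13},\quad U^{(1)}=U_{23}U_{31}U_{21},\quad
U^{(2)}=U_{31}U_{12}U_{32}. \]
Also put $V^{(h)}=c^hU_{21}U_{13}U_{23}c^{-h}$. The groups $U^{(h)}$ and
$V^{(h)}$ are the six conjugates of $U$ by permutation matrices.

We use the following theorem of Steinberg \cite[\S6, Theorem~9]{St68}. The group
$G$ is presented by the generators $u_{ij}(\lambda)$, subject to the relations
$u_{ij}(\lambda)u_{ij}(\mu)=u_{ij}(\lambda+\mu)$ and the usual formulas for the
commutator of $u_{ij}(\lambda)$ and $u_{kl}(\mu)$ when $(k,l)\ne(j,i)$. Each of
these relations takes place inside one of the six groups above.

For $g\in G$ with columns $g_1,g_2,g_3$, let $\bar g$ be the flag
$(\langle g_1\rangle,\langle g_1,g_2\rangle)$. It determines and is determined
by the coset $gTU$. The arcs of $\Delta_q$ are the pairs
$\bar g\to\overline{gc}$, and the triangles are the triples
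$\bar g,\overline{gc},\overline{gc^2}$.

Let $\Phi$ be a set of size $r$, equipped with an action of $T$ and a
permutation $\kappa$ such that
\begin{equation}
\kappa^3=1,\qquad \kappa t=t^c\kappa\quad(t\in T).\label{kappa}
\end{equation}
We define a cover $\Gamma(\Phi)$. Its vertices are the symbols $[g,\phi]$, for
$g\in G$ and $\phi\in\Phi$, with the identifications
$[gtu,\phi]=[g,t\phi]$ for $t\in T$ and $u\in U$. The vertex $[g,\phi]$ lies
over $\bar g$, and the arcs are
\[ [g,\phi]\to[gc,\kappa\phi]. \]
The elements of $G$ giving the same arc of $\Delta_q$ as $g$ form the coset
$gTU_{23}$. They all give the same matching, by (\ref{kappa}) and because
$c^{-1}U_{23}c\le U$. Triangles lift since $\kappa^3=1$. Note that $G$ acts on
$\Gamma(\Phi)$ by left multiplication.

\begin{prop}\label{PR:flat}
Every flat cover $\Gamma$ of $\Delta_q$ is isomorphic to some $\Gamma(\Phi)$, by
an isomorphism inducing the identity on $\Delta_q$.
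\end{prop}

\begin{proof}
Let $\Omega$ be the set of pairs $(g,\tau)$, where $g\in G$ and
$\tau=(v_0,v_1,v_2)$ is a triangle of $\Gamma$ with $v_h$ over
$\overline{gc^h}$. Given $g$, any one of the $v_h$ determines $\tau$. We let
each of our six groups act on $\Omega$ on the right, with $u$ sending $(g,\tau)$
to a pair $(gu,\tau')$, as follows.

If $u\in U^{(h)}$, then $\overline{guc^h}=\overline{gc^h}$, and we choose
$\tau'$ to have the same vertex $v_h$ as $\tau$. The group $V^{(0)}$ fixes
$\langle e_2\rangle$ and $\langle e_1,e_2\rangle$. So for all $u\in V^{(h)}$,
the arcs $\overline{guc^h}\to\overline{guc^{h+1}}$ lie in one and the same
$K(f)$. We choose $\tau'$ so that $v'_h\to v'_{h+1}$ lies in the same component
of the preimage of $K(f)$ as $v_h\to v_{h+1}$. By flatness there is exactly one
such choice.

These six actions agree on the root groups. Indeed, an element of
$U^{(h)}\cap U^{(h+1)}$ preserves the arc
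$\overline{gc^h}\to\overline{gc^{h+1}}$, so keeping $v_h$ is the same as keeping
$v_{h+1}$. Moreover, each root group in $V^{(h)}$ lies in $U^{(h)}$ or
$U^{(h+1)}$, and keeping an end of an arc keeps its component. By Steinberg's
theorem, we obtain an action of $G$ on $\Omega$. It has $r$ orbits, each
containing one pair $(g,\tau)$ for every $g\in G$.

Given an orbit, put $\phi_h(gc^h)=v_h$ for each of its members $(g,\tau)$. This
gives a triple $\phi=(\phi_h)_{h\in\Z_3}$ of maps from $G$ to $V(\Gamma)$ with
\[ \phi_h(g)\in F_{\bar g},\qquad \phi_h(gu)=\phi_h(g)\ \ (u\in U),\qquad
\phi_h(g)\to\phi_{h+1}(gc). \]
Conversely, each triple with these properties comes from an orbit, since the
$U^{(h)}$ generate $G$. Let $\Phi$ be the set of these $r$ triples, and define
\[ (t\phi)_h(g)=\phi_h(gc^{-h}tc^h),\qquad (\kappa\phi)_h=\phi_{h+1}. \]
These triples again lie in $\Phi$, and (\ref{kappa}) holds. The map
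$[g,\phi]\mapsto\phi_0(g)$ is the required isomorphism.
\end{proof}

We next list the paths of length two in $\Gamma(\Phi)$. Let $h,l\in\Z_3$ with
$0\ne h\ne l$, and let $u\in U^{(0)}$, $u'\in U^{(h)}$ and $u''\in U^{(l)}$.
Then
\begin{equation}
[1,\phi],\qquad [uc^h,\kappa^h\phi]=[uu'c^h,\kappa^h\phi],\qquad
[uu'u''c^l,\kappa^l\phi]\label{walk}
\end{equation}
is a walk. For $\lambda\ne0$, put $\lambda'=-\lambda^{-1}$ and
$w_{ij}(\lambda)=u_{ij}(\lambda)u_{ji}(\lambda')u_{ij}(\lambda)$. This is a
monomial matrix inducing the transposition $(i\,j)$. As $\lambda$ varies, it
runs through a coset of the group $T_{ij}$ of those elements of $T$ which fix
the third basis vector $e_k$, $k\ne i,j$. With $\lambda\in\F_q^*$ and
$\mu\in\F_q$, we obtain the following walks.
\[
\begin{array}{cc|ccc|l}
h&l&u&u'&u''&\mbox{last vertex}\\ \hline
1&0&u_{13}(\mu)u_{12}(\lambda)&u_{21}(\lambda')&u_{12}(\lambda)
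&{[w_{12}(\lambda),\phi]}\\
2&0&u_{13}(\mu)u_{23}(\lambda)&u_{32}(\lambda')&u_{23}(\lambda)
&{[w_{23}(\lambda),\phi]}\\
1&0&u_{13}(\lambda)&u_{31}(\lambda')&u_{13}(\lambda)&{[w_{13}(\lambda),\phi]}\\
2&0&u_{13}(\lambda)&u_{31}(\lambda')&u_{13}(\lambda)&{[w_{13}(\lambda),\phi]}\\
1&2&u_{12}(\lambda)&u_{21}(\lambda')&u_{12}(\lambda)
&{[w_{12}(\lambda)c^2,\kappa^2\phi]}\\
2&1&u_{23}(\lambda)&u_{32}(\lambda')&u_{23}(\lambda)
&{[w_{23}(\lambda)c,\kappa\phi]}
\end{array}
\]
In the first two rows, $u_{13}(\mu)$ disappears from the last vertex because its
conjugates by $w_{12}(\lambda)$ and $w_{23}(\lambda)$ lie in $U$.

The walks in the first row end over a single flag sharing its line with
$\bar1$, and those in the second row over a single flag sharing its point with
$\bar1$. The last four rows, which are of the four kinds in
Lemma~\ref{LE:geom}(c), all end over the same flag opposite to $\bar1$. Within a
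row the middle vertices are distinct, since the stabilizers in $U$ of $\bar c$
and $\overline{c^2}$ are $U_{23}$ and $U_{12}$. By Lemma~\ref{LE:geom}, the table
therefore lists all paths of length two from $[1,\phi]$ to these three fibres.

\begin{prop}\label{PR:trans}
$\Gamma(\Phi)$ is a two-eigenvalue cover if and only if $T_{12}$ is transitive
on $\Phi$.
\end{prop}

\begin{proof}
The group $G$ is transitive on the ordered pairs of non-adjacent flags of each
of the three types, so condition (iii) of Lemma~\ref{LE:2ev} can be read from
the table. By the first row, it forces $T_{12}$ to be transitive. Conversely, if
$T_{12}$ is transitive then so is each $T_{ij}$, by (\ref{kappa}). In each row
the last vertex has the form $[n,t\kappa^l\phi]$, where $n$ is fixed and $t$ runs
uniformly through some $T_{ij}$. So the last vertex is uniformly distributed in
its fibre.
\end{proof}

\section{On the two-eigenvalue covers of $\Delta_q$ and the distance-regular
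covers of $\Delta$}

We can now give the classification.

\begin{theorem}\label{TH:main}
Let $q>2$ and $r>1$. Then $\Delta_q$ has a two-eigenvalue $r$-cover if and only
if $r$ divides $q-1$ and $k^2+k+1=0$ for some $k\in\Z_r$. In that case, the
isomorphism classes of such covers are in one-to-one correspondence with the
sets $\{k,k^2\}$, where $k$ runs through the roots of this equation.
\end{theorem}

\begin{proof}
By Theorem~\ref{TH:parity} and Propositions~\ref{PR:flat} and~\ref{PR:trans}, we
have to consider the covers $\Gamma(\Phi)$ with $T_{12}$ transitive. As $T$ is
abelian and $T_{12}$ is cyclic of order $q-1$, the group induced by $T$ on
$\Phi$ is regular and cyclic, and $r$ divides $q-1$. Fix a surjective
homomorphism $\ell:\F_q^*\to\Z_r$. We may identify $\Phi$ with $\Z_r$ so that
$t=\diag(t_1,t_2,t_3)$ acts as translation by
\[ \chi(t)=m_1\ell(t_1)+m_2\ell(t_2), \]
for some $m_1,m_2\in\Z_r$. By (\ref{kappa}), $\kappa$ normalizes the
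translations, so $\kappa\phi=k\phi+j$ for some $k,j\in\Z_r$, and
$k\chi(t)=\chi(t^c)$. Since $t^c=\diag(t_2,t_3,t_1)$ and $t_1t_2t_3=1$, this says
\[ km_1=-m_2,\qquad km_2=m_1-m_2. \]
As $\chi$ is onto, $m_1$ is a unit, and after rescaling $\Phi$ we have $m_1=1$.
Then $m_2=-k$ and $k^2+k+1=0$.

Conversely, if $k^2+k+1=0$, these formulas satisfy (\ref{kappa}) for every $j$.
Also $\chi(\diag(\lambda^{-1},\lambda,1))=k^2\ell(\lambda)$, so $T_{12}$ is
transitive. Call the resulting cover $\Gamma_{k,j}$. For $d=\diag(\delta,1,1)$
we have $dcd^{-1}=c\,\diag(\delta^{-1},1,\delta)$. Hence
$[g,\phi]\mapsto[dgd^{-1},\phi]$ is an isomorphism from $\Gamma_{k,j}$ to
$\Gamma_{k,j-\ell(\delta)}$ which preserves the direction of arcs. So $j$ is
immaterial.

It remains to see how far $k$ is determined by the cover. A closed walk at
$\bar1$ with $n$ more forward than backward steps permutes the fibre $\Z_r$ by an
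affine map with multiplier $k^n$. The walks with $n\equiv0\pmod3$ give
translations, and by the first row of the table they give all of them. There are
closed walks with $n=4$, by Lemma~\ref{LE:geom}(c). Conjugation by the
permutation of any walk with $n\equiv1\pmod3$ raises each translation to its
$k$th power. Thus $k$ is determined by the cover together with the direction of
the arcs, and reversing all arcs replaces $k$ by $k^{-1}=k^2$.

An isomorphism of covers induces an automorphism of $\Delta_q$. Since $\Delta_q$
is connected, and each neighbourhood is a connected bipartite graph with sides
$X^+(x)$ and $X^-(x)$, this automorphism either preserves all arcs or reverses
all arcs. A polarity reverses them. Hence $\Gamma_{k,0}$ and $\Gamma_{k',0}$ are
isomorphic covers if and only if $k'\in\{k,k^2\}$.
\end{proof}

For example, $\Delta_8$ has a unique two-eigenvalue cover, which is a $7$-cover.
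The remaining value of $q$ shows that the hypothesis of
Theorem~\ref{TH:parity} is needed.

\begin{theorem}\label{TH:two}
Up to isomorphism, $\Delta_2$ has just one two-eigenvalue cover. It is a double
cover, and it is not flat.
\end{theorem}

\begin{proof}
Such a cover has $r=2$, by Lemma~\ref{LE:normal}(b). As $T=1$, it is not flat,
by Propositions~\ref{PR:flat} and~\ref{PR:trans}. By Theorem~\ref{TH:imp}, it is
therefore given by a signing of the edges of $\Delta_2$ in which every triangle
is positive and every quadrangle $K(f)$ is negative. The product of two such
signings gives a flat double cover $\Gamma(\Phi)$. Here $T$ and $\kappa$ act
trivially, so this cover is disconnected. Hence the two signings give isomorphic
covers.

For existence, let $\psi$ take the value $-1$ on
$u_{12}(1),u_{23}(1),u_{31}(1)$, and the value $1$ on
$u_{13}(1),u_{21}(1),u_{32}(1)$. This extends to a character of each $U^{(h)}$,
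compatibly with conjugation by $c$. Take as vertices the symbols $[g,\phi]$ with
$\phi=\pm1$, where now $[gu,\phi]=[g,\psi(u)\phi]$ for $u\in U$, and take as
arcs $[g,\phi]\to[gc,\phi]$. As before, this is a cover on which $G$ acts. The
walk corresponding to (\ref{walk}) now ends at
$[uu'u''c^l,\psi(u)\psi(u')\psi(u'')\phi]$. So the last vertices in the table
are multiplied by $(-1)^\mu$ in the first two rows, by $-1$ in the next two, and
by $1$ in the last two. Thus condition (iii) of Lemma~\ref{LE:2ev} holds.
\end{proof}

Finally, we return to $\Delta=\Delta_4$.

\begin{theorem}\label{TH:drg}
Up to isomorphism, $\Delta$ has exactly one distance-regular antipodal cover,
the triple cover $\hat\Delta$. For an integer $r>1$, a distance-regular graph
with intersection array {\rm(\ref{array})} exists if and only if $r=3$, and it
is then unique.
\end{theorem}

\begin{proof}
We use the following standard facts (see \cite{Ga74} and
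\cite[Section~4.2]{BCN89}). A distance-regular antipodal $r$-cover of $\Delta$
either has diameter $4$ and intersection array (\ref{array}), or has diameter
$5$ and $c_2=12$. In both cases $b_1=27$, so triangles lift. Conversely, a
distance-regular graph with intersection array (\ref{array}) is an antipodal
$r$-cover of a strongly regular graph with parameters $(105,32,4,12)$, and hence
of $\Delta$, by \cite{Co06}.

Suppose that $c_2=12$. Then all paths of length two from a given vertex to the
fibre over a non-adjacent flag end at the same vertex. So the cover is flat, and
is of the form $\Gamma(\Phi)$. By the table, first $T$ and then $\kappa$ act
trivially on $\Phi$. The cover is therefore disconnected, a contradiction.

Suppose that $c_2=12/r$. Then the $12$ paths of length two from a vertex to the
fibre over a non-adjacent flag end $12/r$ times at each vertex of that fibre. So
we have a two-eigenvalue cover, by Lemma~\ref{LE:2ev}. By Theorem~\ref{TH:main},
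$r=3$ and $k=1$, and the cover is unique.

Conversely, take the two-eigenvalue triple cover, and a vertex $v\in F_x$. By
Lemma~\ref{LE:2ev}(iii) and the lifting of triangles, the vertices at distance
$2$, $3$ and $4$ from $v$ are, respectively, those over the non-neighbours of
$x$, those over the neighbours of $x$ but not adjacent to $v$, and the other
vertices of $F_x$. The same two properties give the intersection array
$\{32,27,8,1;1,4,27,32\}$. By uniqueness, this cover is $\hat\Delta$.
\end{proof}

\begin{cor}
There is no distance-regular graph with intersection array
$\{32,27,10,1;1,2,27,32\}$.
\end{cor}

The arguments of Sections~2 and~3 apply to any finite projective plane, with the
dual plane used in place of a polarity. We do not know whether the graph on the
flags of a non-Desarguesian plane can have a two-eigenvalue cover in which
triangles lift.

\end{document}
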